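\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\again}[2]{\medskip\noindent{\bf #1.}~\emph{#2}}

\begin{document}

\title{Local Radius Updates Find Circle Packings in $\Theta(n^2\log(n/\eps))$ Sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thurston proposed computing a circle packing by visiting the circles in turn and resetting each radius so that the neighboring circles close up around it. The iteration has long been known to converge, but to our knowledge no polynomial bound on its running time has been proved.

This paper determines its worst-case rate. On a planar triangulation with $n$ interior vertices, $O(n^2\log(n/\eps))$ sweeps bring every radius within a factor $e^{\eps}$ of its true value. There are triangulations of maximum degree six on which this many sweeps are needed, in every order. The proof treats radii as prices and angles as spending, and rests on a geometric fact: every edge cut of a packing has conductance at least $\pi/12$.

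The upper bound survives several changes to the algorithm:
\begin{itemize}
\item Updates may occur asynchronously, use out-of-date radii, and be rounded.
\item The exact update may be replaced by the uniform neighbor rule of Collins and Stephenson.
\item With exact updates, the packing may be hyperbolic: a maximal packing of the disc, or a packing of a closed surface of genus at least two.
\end{itemize}
\end{abstract}

\section{Introduction}

How long does it take for circles that see only their neighbors to arrange themselves into a packing?

By the theorem of Koebe, Andreev and Thurston \cite{Koebe,Thurston}, every planar triangulation is the tangency graph of a family of discs with disjoint interiors. These packings are used to approximate conformal maps \cite{RS}, to flatten surfaces, and to draw graphs \cite{Stephenson}. In general the radii cannot be expressed by radicals \cite{BDEG}, so they are found numerically.

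The standard method is due to Thurston (see \cite{RS,CS}). Given tentative radii, choose a vertex and add up the angles that its neighbors subtend. If the total exceeds $2\pi$ the circle is too small, and if it falls short the circle is too large. Correct that one radius and move on. This iteration is the basis of the CirclePack software \cite{CS}. Its speed is not obvious: each correction disturbs the neighbors, the radii can span an exponential range, and adjacent circles of very different sizes barely influence one another.

The iteration is a price adjustment process in disguise. Each triangle has a budget of $\pi$, which it spends on its three corners. Raising one radius moves spending from that corner to the other two. Thus the vertices behave like goods that are gross substitutes, each in supply $2\pi$. Cole, Fleischer and Rastogi \cite{CFR} showed how to analyze local, asynchronous price updates in such markets. We take a similar view of Thurston's iteration, and obtain its exact order by a maximum norm comparison.

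\subsection{The Packing Problems}

{\bf The Boundary Value Problem.} Let $K$ be a simplicial triangulation of a closed disc, with $n\ge1$ interior vertices. An interior vertex $v$ has degree $d_v\ge3$, and $m=\sum_v d_v$, summed over the interior vertices. A \emph{label} assigns a radius $r_v>0$ to every vertex. We work with $u_v=\ln r_v$.

A face $f=\{v,a,b\}$ is realized as the Euclidean triangle with sides $r_v+r_a$, $r_v+r_b$ and $r_a+r_b$. Its angle at $v$ is $\alpha_v^f$. The \emph{angle sum} and the \emph{excess} at an interior vertex are
\[
\theta_v=\sum_{f\ni v}\alpha^f_v,\qquad z_v=\theta_v-2\pi .
\]
The boundary radii are prescribed. There is a unique label $u^*$ with these boundary radii and with all excesses zero \cite{BS,Stephenson}. The \emph{error} of a label $u$ is $\|u-u^*\|_\infty$. We call $u^*$ \emph{univalent} if the discs it lays out have disjoint interiors.

\smallskip\noindent
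{\bf The Koebe Problem.} Here the boundary is a triangle and its three radii are 1. This is the problem of packing a maximal planar graph. Its solution is univalent \cite{Koebe,Thurston}, and $m\le 6n$ by Euler's formula. The \emph{standard start} sets every radius to 1.

\smallskip\noindent
{\bf Schedules.} A \emph{sweep} updates each interior vertex once, in some order, using current radii. Our upper bound allows more. As in \cite{CFR}, time is continuous and its unit is called a \emph{day}. A schedule is \emph{asynchronous} if it meets the following conditions.
\begin{enumerate}
\item Each interior vertex is updated at least once in every interval of length one, and a bounded interval contains finitely many updates.
\item An update at time $t$ uses the current radius of its own vertex. For each neighbor it uses a radius which that neighbor held at some time in $[\max\{0,t-1\},t]$.
\end{enumerate}
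Any sequence of sweeps qualifies, with two sweeps to the day. So does updating all the vertices in parallel.

\subsection{Previous Work}

Colin de Verdi\`ere proved that Thurston's iteration converges \cite{CdV89}, and later characterized the solution as the minimizer of a convex function \cite{CdV91}. Collins and Stephenson \cite{CS} introduced the uniform neighbor rule. They observed that the total angle error does not increase, and studied the local rate of convergence and the speed in practice. Chow and Luo \cite{CL} proved exponential convergence of a continuous analog, the combinatorial Ricci flow. In these works the rate depends on the instance in an unspecified way. We know of no earlier polynomial bound for the iteration.

Other algorithms are known to run in polynomial time. Mohar's \cite{Mohar} rescales a globally chosen set of circles at each step. Dong, Lee and Quanrud \cite{DLQ} use second-order convex optimization, and their running time is nearly linear in $n$ times the logarithm of the ratio of the extreme radii. Their analysis finds a spanning tree whose edges join circles of polynomially related sizes. This is the closest precedent for our Lemma~\ref{lem:cut}, which replaces an inverse polynomial estimate by an absolute constant.

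Our bound does not make Thurston's iteration faster than the method of \cite{DLQ}. The aim is to understand the simple algorithm that is actually run. Osborne's matrix balancing iteration has been studied in the same spirit \cite{SS,CAD}.

Several of our tools are standard. The derivatives of the angles form an electrical network \cite{CdV91,Dubejko,CL}. Extremal labels are obtained by Perron's method \cite{BS}. Maximum norm comparisons are a classical way to treat asynchronous iterations \cite{BT}.

\subsection{Our Contribution}

We show that Thurston's iteration solves the Koebe problem in $\Theta(n^2\log(n/\eps))$ sweeps in the worst case. We also give a smaller bound for well-graded packings, and show that univalence cannot be dropped.

Two ideas have parallels in \cite{CFR}. The first is to measure disequilibrium by what they call \emph{misspending}, here $\sum_v|z_v|$, and to use substitutability together with the conservation of spending to convert misspending into a bound on prices. The second is the treatment of asynchrony, where we write our comparison argument in their style. They build a potential containing a term proportional to the age of each price. It falls at a steady rate between updates, and one need only check that no update raises it. (Cheung and Cole \cite{CC} later carried this amortization to markets with complements.)

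One ingredient of \cite{CFR} has no counterpart here. In their markets every update eliminates a fixed share of the misspending on its good. An update to a circle away from the boundary may only pass its error to the neighbors. We replace this local progress by a global statement: every \emph{set} of circles responds at a constant rate to being rescaled. It follows that slightly perturbed targets for the angle sums have solutions close to $u^*$. Our potential measures the distance to these perturbed solutions.

We do not analyze the extrapolation steps that \cite{CS} adds to the basic iteration.

\section{Results}

\subsection{A Single Circle}

Consider an update at $v$. Fix the neighboring radii at the values read, and let $\zeta(y)$ be the excess at $v$ when $u_v=y$. This function decreases strictly from $(d_v-2)\pi$ to $-2\pi$, so it has a unique zero $\bar y$.

\begin{definition}
An update from $y$ to $y'$ is \emph{same-side} if $y'$ lies between $y$ and $\bar y$, inclusive. For $0<\lambda\le1$, it is \emph{$\lambda$-admissible} if in addition $|y'-y|\ge\lambda|\zeta(y)|/d_v$.
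\end{definition}

The term ``same-side'' is from \cite{CFR}. There are three natural rules. \emph{Thurston's rule} sets $y'=\bar y$. The \emph{tatonnement rule} sets $y'=y+\lambda\zeta(y)/d_v$. The \emph{uniform neighbor rule} \cite{CS} acts as if all the neighbors had a common radius, and sets
\[
r_v'=r_v\,\frac{\csc(\pi/d_v)-1}{\csc(\theta_v/(2d_v))-1}.
\]

\begin{lemma}\label{lem:rules}
Thurston's rule and the uniform neighbor rule are $1$-admissible. The tatonnement rule is $\lambda$-admissible.
\end{lemma}

\subsection{Many Circles and Their Misspending}

Let $\rho_f$ be the inradius of face $f$. The \emph{share} of $f$ in its edge $va$ is $\rho_f/(r_v+r_a)$. The \emph{conductance} $c_{va}$ of the edge is the sum of the shares of the faces containing it. For a set $S$ of interior vertices, let $c(S)$ be the total conductance of the edges with exactly one end in $S$.

Individual conductances can be very small. Cuts cannot.

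\begin{lemma}\label{lem:cut}
At a univalent solution, $c(S)\ge\pi/12$ for every nonempty set $S$ of interior vertices.
\end{lemma}

Define the misspending to be $\Phi(u)=\sum_v|z_v(u)|$. It can be computed without knowing $u^*$, so the next result provides a stopping rule.

\begin{theorem}\label{thm:miss}
Suppose that $u^*$ is univalent and that $u$ has the prescribed boundary radii. If $\Phi(u)\le1/8$, then $\|u-u^*\|_\infty\le8n\,\Phi(u)$. Conversely, $\Phi(u)\le2m\|u-u^*\|_\infty$ always.
\end{theorem}

\subsection{Asynchronous Updates and Rounding}

This is the main result.

\begin{theorem}\label{thm:main}
Suppose that $u^*$ is univalent, the initial error is $E_0$, and $0<\eps\le1$. Apply $\lambda$-admissible updates on any asynchronous schedule, storing each result with an additive error of at most $\lambda\eps/(72nm)$. Then the error is at most $\eps$ at all times from day
\[
\frac1\lambda\Big(72\,mE_0+144\,nm\,\lceil\log_2(n/\eps)\rceil\Big)
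\]
onward.
\end{theorem}

\begin{corollary}\label{cor:koebe}
For $\eps\le1/2$, Thurston's rule and the uniform neighbor rule each solve the Koebe problem to error $\eps$, from the standard start, in $O(n^2\log(n/\eps))$ sweeps.
\end{corollary}

Thus the uniform neighbor rule uses $O(n^3\log(n/\eps))$ evaluations of elementary functions, and the logarithms of the radii need to be kept to only $O(\log(n/\eps))$ binary places.

\subsection{A Matching Lower Bound}

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ divisible by $3$, there is a Koebe problem of maximum degree $6$ with the following property. From the standard start, every sequence of sweeps of same-side updates needs $\Omega(n^2\log(n/\eps))$ sweeps to reach error $\eps\le1/2$.
\end{theorem}

The order may change from one sweep to the next, and may be chosen adaptively.

\subsection{Well-Graded Packings}

The hard instance is a long thin tube. Ordinary meshes do better. Give each edge of $K$ unit resistance, and let $R$ be the largest effective resistance between an interior vertex and the set of boundary vertices.

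\begin{theorem}\label{thm:graded}
Suppose that $u^*$ is univalent and that its adjacent radii have ratio at most $B$. Then $\lambda$-admissible updates, on any asynchronous schedule, reach error $\eps$ within $O\big(\frac{Bm}{\lambda}(E_0+R\log(2+R/\eps))\big)$ days.
\end{theorem}

For a patch of the hexagonal lattice, $R=O(\log n)$. If also $B=O(1)$ and $E_0=O(\log n)$, the number of sweeps is nearly linear in $n$.

\subsection{Extensions}

In hyperbolic geometry the faces are realized as hyperbolic triangles, and the variable is $u_v=\ln\tanh(r_v/2)<0$. There are two standard problems. In the \emph{maximal packing} of a disc, the boundary circles are horocycles, which have $u=0$. On a \emph{closed surface} of genus at least two, every vertex is interior. Each problem has a unique solution, and its discs have disjoint interiors \cite{BS,Thurston,Stephenson}.

\begin{theorem}\label{thm:hyp}
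Theorem~\ref{thm:main} holds for both hyperbolic problems, provided that stored values remain negative. Thurston's rule is $1$-admissible, and the tatonnement rule is $\lambda$-admissible. Started from $u_v=-1$ at all interior vertices, Thurston's rule reaches error $\eps\le1/2$ in $O(nm\log(m/\eps))$ sweeps.
\end{theorem}

Finally, arbitrary Euclidean boundary radii can force discs to overlap. The running time can then be exponential in the length of the input.

\begin{theorem}\label{thm:overlap}
For large $H$ there is a boundary value problem with two interior vertices, and four boundary radii in $[\Omega(1/H),H]$, on which same-side updates with current radii need $\Omega(\sqrt H)$ steps to reduce the error from $1$ to $1/2$.
\end{theorem}

\section{The Analysis}

The proofs follow the order of the previous section, and each statement is recalled before it is proved. Labels are vectors indexed by all the vertices, including those on the boundary. We write $\one$ for the all-ones vector, $\one_S$ for the indicator of $S$, and $Z_S=\sum_{v\in S}z_v$.

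\subsection{A Single Circle}

\begin{fact}\label{fact}
Let $f=\{v,a,b\}$, $s=r_v+r_a+r_b$, and $\alpha=\alpha_v^f$. Then $\rho_f^2=r_vr_ar_b/s$, $\tan(\alpha/2)=\rho_f/r_v$, and
\begin{equation}\label{eq:deriv}
\frac{\partial\alpha}{\partial u_a}=\frac{\rho_f}{r_v+r_a},\qquad
-\frac{\partial\alpha}{\partial u_v}=\frac{\rho_f}{r_v+r_a}+\frac{\rho_f}{r_v+r_b}=\frac{\sin\alpha}2\Big(1+\frac{r_v}s\Big).
\end{equation}
The share of $f$ in $va$ is at most $\sqrt{r_vr_a}/(r_v+r_a)$. If the three radii are multiplied by factors whose ratios are at most $e^g$, each share changes by a factor between $e^{-g}$ and $e^g$.
\end{fact}
\begin{proof}
The first two identities are Heron's formula and the half-angle formula. For (\ref{eq:deriv}), use $d\alpha=\sin\alpha\;d\ln\tan(\alpha/2)$ and $\sin\alpha=2\rho_fs/((r_v+r_a)(r_v+r_b))$. The upper bound on the share holds because $\rho_f^2\le r_vr_a$. For the last claim, rescale so that the factors lie in $[1,e^g]$. Both $\rho_f$ and $r_v+r_a$ are increasing and homogeneous of degree one, so each is multiplied by a factor in $[1,e^g]$.
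\end{proof}

Hence $\partial z_v/\partial u_a=c_{va}$ for $a\ne v$, and $\partial z_v/\partial u_v=-\sum_ac_{va}$. We record four consequences, in a form that will also hold in hyperbolic geometry.
\begin{itemize}
\item[(A1)] \emph{Substitutes.} An angle decreases strictly with the radius at its own corner, and is nondecreasing in the other two.
\item[(A2)] \emph{Conservation.} $Z_S$ is nonincreasing in $u_v$ for $v\in S$, and nondecreasing in $u_a$ for $a\notin S$.
\item[(A3)] \emph{Scaling.} Adding a positive multiple of $\one$ to a label does not increase any angle.
\item[(A4)] \emph{Bounded response.} $|\partial\alpha_v^f/\partial u_v|\le1$, and so $|\zeta'|\le d_v$.
\end{itemize}

\again{Lemma \ref{lem:rules}}{Thurston's rule and the uniform neighbor rule are $1$-admissible. The tatonnement rule is $\lambda$-admissible.}
\begin{proof}
By (A4), $|\bar y-y|\ge|\zeta(y)|/d_v$. This settles Thurston's rule and the tatonnement rule.

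That the uniform neighbor rule does not overshoot goes back to \cite{CS}; we include a proof. Put $x=r_v/s$. Then $\tan^2(\alpha/2)=r_ar_b/(r_vs)\le(1-x)^2/(4x)$, so $\sin(\alpha/2)\le(1-x)/(1+x)$. By (\ref{eq:deriv}),
\[
-\frac{\partial\alpha}{\partial u_v}\le\sigma(\alpha):=\frac{\sin\alpha}{1+\sin(\alpha/2)}=2\cos\frac\alpha2-2\tan\frac{\pi-\alpha}4 .
\]
The last expression shows that $\sigma$ is concave on $(0,\pi)$. Write $k=d_v$, and regard $\theta=\theta_v$ as a function of $y$. Jensen's inequality gives $|d\theta/dy|\le k\sigma(\theta/k)$.

Let $G(\theta)=-\ln(\csc(\theta/(2k))-1)$. Then $G'(\theta)=1/(k\sigma(\theta/k))$, and the rule is $y'-y=G(\theta)-G(2\pi)$. The function $y\mapsto G(\theta(y))$ is decreasing and 1-Lipschitz, so $y'$ lies between $y$ and $\bar y$. Since $\sigma\le1$, we also have $|y'-y|\ge|\theta-2\pi|/k$.
\end{proof}

\subsection{Many Circles and Their Misspending}

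\again{Lemma \ref{lem:cut}}{At a univalent solution, $c(S)\ge\pi/12$ for every nonempty set $S$ of interior vertices.}
\begin{proof}
Order the vertices by increasing radius, breaking ties arbitrarily. Say that a cut edge is \emph{owned} by its later endpoint. Let $X$ be the earliest vertex that owns a cut edge. Call a neighbor $a$ of $X$ \emph{light} if $Xa$ is a cut edge owned by $X$.

Take a maximal run $a_1,\dots,a_k$ of consecutive light neighbors of $X$. Its \emph{fan} consists of the faces containing one of the edges $Xa_i$. Suppose that a face $f$ of the fan contains $Xa_i$ and has angle $\alpha$ at $X$. Since $r_{a_i}\le r_X$, its share in $Xa_i$ is at least
\[
\frac{\rho_f}{2r_X}=\frac12\tan\frac\alpha2\ge\frac\alpha4 .
\]
So it suffices to show that the angles of the fan at $X$ total at least $\pi/3$.

\smallskip\noindent
{\bf Case 1:} $X$ is interior and the fan contains every face at $X$. Then the total is $2\pi$.

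\smallskip\noindent
{\bf Case 2:} Otherwise. The run is then flanked by two distinct neighbors $Y$ and $Y'$ of $X$ that are not light. This holds even if $X$ is on the boundary: its light neighbors are then in $S$, whereas its first and last neighbors are boundary vertices.

We claim that $Y$ comes after $X$. Say $Y$ is next to $a_1$. If $XY$ is a cut edge, the claim holds because $Y$ is not light. If not, then $a_1Y$ is a cut edge. By the choice of $X$, its owner does not precede $X$. As $a_1$ precedes $X$, the owner is $Y$, and the claim follows. The same applies to $Y'$.

Thus the discs of $Y$ and $Y'$ are tangent to that of $X$, are at least as large, and have disjoint interiors. The angle $YXY'$ is therefore at least the angle at $X$ for three mutually tangent discs with these radii. By (A1), this is at least $\pi/3$. The total angle of the fan is at least the angle $YXY'$.
\end{proof}

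Along the path $u^*+t\one_S$, the derivative of $Z_S$ is $-c(S)$. By Fact~\ref{fact} and Lemma~\ref{lem:cut}, $c(S)\ge e^{-|t|}/4$ on this path. Integrating gives a fifth property.
\begin{itemize}
\item[(A5)] For nonempty $S$ and $g\ge0$,
\[
Z_S(u^*+g\one_S)\le-\tfrac14(1-e^{-g}),\qquad Z_S(u^*-g\one_S)\ge\tfrac14(1-e^{-g}).
\]
\end{itemize}

The next lemma plays the role of the bound in \cite{CFR} on prices in terms of misspending.

\begin{lemma}\label{lem:levels}
Let $u^*$ be univalent, let $u$ have the prescribed boundary radii, and let $0\le\nu\le1/8$. If $Z_S(u)\ge-\nu$ for all $S$, then $u\le u^*+8n\nu\one$. If $Z_S(u)\le\nu$ for all $S$, then $u\ge u^*-8n\nu\one$.
\end{lemma}
\begin{proof}
Let $h=u-u^*$. List 0 and the distinct positive values of $h$ in increasing order. Let $t$ and $t+g$ be consecutive in this list, and let $S=\{v:h_v\ge t+g\}$. Then $h-t\one$ is at least $g$ on $S$ and at most 0 elsewhere. By (A3), (A2) and (A5), in that order,
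\[
-\nu\le Z_S(u)\le Z_S(u-t\one)\le Z_S(u^*+g\one_S)\le-\tfrac14(1-e^{-g}).
\]
So $1-e^{-g}\le4\nu\le\frac12$, which gives $g\le8\nu$. There are at most $n$ such gaps.

For the second claim, let $-t$ and $-t-g$ be consecutive among 0 and the negative values of $h$, and let $S=\{v:h_v\le-t-g\}$. By (A2), (A3) and (A5),
\[
\nu\ge Z_S(u)\ge Z_S(u^*-t\one-g\one_S)\ge Z_S(u^*-g\one_S)\ge\tfrac14(1-e^{-g}),
\]
and we finish as before.
\end{proof}

\again{Theorem \ref{thm:miss}}{If $u^*$ is univalent and $\Phi(u)\le1/8$, then $\|u-u^*\|_\infty\le8n\,\Phi(u)$. Conversely, $\Phi(u)\le2m\|u-u^*\|_\infty$.}
\begin{proof}
As $|Z_S|\le\Phi$, the first claim follows from Lemma~\ref{lem:levels}. By (\ref{eq:deriv}), the three partial derivatives of an angle have total absolute value at most 2. There are $m$ angles at interior vertices, which gives the second claim.
\end{proof}

\subsection{Asynchronous Updates and Rounding}

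We first construct the perturbed solutions.

\begin{lemma}\label{lem:barrier}
Let $u^*$ be univalent and $0<\gamma\le1/(8m)$. There are labels $w^-\le u^*\le w^+$, with the prescribed boundary radii, such that $z_v(w^\pm)=\mp\gamma d_v$ for every interior $v$, and $\|w^\pm-u^*\|_\infty\le8nm\gamma$.
\end{lemma}
\begin{proof}
Consider the labels $u\ge u^*$ that have the prescribed boundary radii and satisfy $z_v(u)\ge-\gamma d_v$ for all interior $v$. This set is closed and contains $u^*$. By Lemma~\ref{lem:levels} with $\nu=\gamma m$, all its members lie within $8nm\gamma$ of $u^*$. So it has a member $w^+$ that maximizes $\sum_vu_v$.

Suppose that $z_v(w^+)>-\gamma d_v$ for some $v$. Raising $w^+_v$ slightly preserves the constraint at $v$, and by (A1) it preserves the others. This contradicts maximality. The construction of $w^-$ is symmetric.
\end{proof}

Next we show that an update always lands a definite distance inside any translate of $w^\pm$ that encloses its data.

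\begin{lemma}\label{lem:step}
Consider a $\lambda$-admissible update at $v$ from $y$ to $y'$, and let $b\ge0$. If $y$ and all the values read are at most the corresponding entries of $w^++b\one$, then $y'\le w_v^++b-\lambda\gamma/2$. If they are at least the corresponding entries of $w^--b\one$, then $y'\ge w^-_v-b+\lambda\gamma/2$.
\end{lemma}
\begin{proof}
Let $y_0=w_v^++b-\gamma/2$, and take any $x\ge y_0$. We bound $\zeta(x)$. Subtract $b$ from $x$ and from all the values read, and then raise the neighbors to $w^+$. By (A3) and (A1), neither step decreases the excess. Since $x-b\ge w_v^+-\gamma/2$, (A1) and (A4) give
\[
\zeta(x)\le z_v(w^+)+\gamma d_v/2=-\gamma d_v/2 .
\]
In particular $\bar y\le y_0$.

\smallskip\noindent
{\bf Case 1:} $y\le y_0$. The update is same-side, so $y'\le\max\{y,\bar y\}\le y_0$.

\smallskip\noindent
{\bf Case 2:} $y>y_0$. Then $\zeta(y)\le-\gamma d_v/2$, so $y'\le y-\lambda\gamma/2$ by admissibility.

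\smallskip
Either way the first claim holds. For the second, take $x\le w^-_v-b+\gamma/2$. Lower the neighbors to $w^--b\one$, and then add $b$ to everything. This shows that $\zeta(x)\ge\gamma d_v/2$, and the same two cases apply.
\end{proof}

A \emph{record} $(v,y,\tau)$ is a value $y$ stored at the interior vertex $v$ at time $\tau$; the initial values have $\tau=0$. A record is \emph{live} at time $t$ if $v$ held it at some time in $[t-1,t]$. Updates read only live records and boundary values. Each vertex is updated daily, so a live record has age $t-\tau\le2$. Let $E(t)$ be the maximum of $|y-u^*_v|$ over the live records.

\begin{lemma}\label{lem:potential}
Let $w^\pm$ be as in Lemma~\ref{lem:barrier}, and suppose that rounding errors are at most $\lambda\gamma/4$. Then for every $t_1\ge0$,
\[
E(t)\le\max_\pm\|w^\pm-u^*\|_\infty+\frac{\lambda\gamma}4\qquad\text{for all }\ t\ge t_1+\frac{8E(t_1)}{\lambda\gamma}.
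\]
\end{lemma}
\begin{proof}
Put $\mu=\lambda\gamma/8$ and use the potential
\[
\phi(t)=\max\Big\{0,\ \max_{(v,y,\tau)\text{ live}}\big[\,y-w_v^+-\mu(t-\tau)\,\big]\Big\}.
\]
Between updates every bracket falls at rate $\mu$, and the expiry of a record cannot raise $\phi$. So $\phi$ falls at rate at least $\mu$ until it reaches 0.

Now consider an update. Every live record satisfies $y\le w_v^++\phi+2\mu$, so Lemma~\ref{lem:step} applies with $b=\phi+2\mu$. After rounding, the new value is at most
\[
w_v^++b-\lambda\gamma/2+\lambda\gamma/4=w_v^++\phi .
\]
Thus the update does not raise $\phi$. Simultaneous updates can be treated one after another.

As $w^+\ge u^*$, we have $\phi(t_1)\le E(t_1)$. Hence $\phi=0$ from time $t_1+E(t_1)/\mu$ on, and then every live record has $y\le w_v^++2\mu$. The bound $y\ge w_v^--2\mu$ is proved in the same way.
\end{proof}

\again{Theorem \ref{thm:main}}{If $u^*$ is univalent, the updates are $\lambda$-admissible, and rounding errors are at most $\lambda\eps/(72nm)$, then on any asynchronous schedule the error is at most $\eps$ from day $(72mE_0+144nm\lceil\log_2(n/\eps)\rceil)/\lambda$ onward.}
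\begin{proof}
By Lemma~\ref{lem:barrier}, the bound in Lemma~\ref{lem:potential} is at most $9nm\gamma$.

First take $\gamma=1/(9m)$ and $t_1=0$. Then $E(t)\le n$ for all $t\ge72mE_0/\lambda$.

Next suppose that $E(t_1)\le\Delta$, where $\eps<\Delta\le n$. Take $\gamma=\Delta/(18nm)$. Then $E(t)\le\Delta/2$ for all $t\ge t_1+144nm/\lambda$. After $\lceil\log_2(n/\eps)\rceil$ such halvings the bound is at most $\eps$.

Every $\gamma$ used is at least $\eps/(18nm)$, so the rounding errors are at most $\lambda\gamma/4$ throughout.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:koebe}]
We need only bound $E_0=\|u^*\|_\infty$. Consider a gap of length $g$ between consecutive values of $u^*$. Let $S$ be the set of vertices on the side of the gap that does not contain the boundary value 0. The cut has at most $m$ edges, each in two faces. By Fact~\ref{fact}, each of these shares is at most $e^{-g/2}$. Lemma~\ref{lem:cut} gives $1/4\le2me^{-g/2}$. So $g\le2\ln(8m)$, and $E_0\le2n\ln(8m)$. Now apply Lemma~\ref{lem:rules} and Theorem~\ref{thm:main}, with $m\le6n$.
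\end{proof}

\subsection{A Matching Lower Bound}

\again{Theorem \ref{thm:lower}}{There are Koebe problems of maximum degree $6$ on which sweeps of same-side updates, from the standard start, need $\Omega(n^2\log(n/\eps))$ sweeps to reach error $\eps\le1/2$.}
\begin{proof}
Take nested triangles, called layers, numbered $0,\dots,k$ from the outside. Layer 0 is the boundary, and layer $k$ bounds a face. Join consecutive layers by a band of six faces, as in an octahedron. Then $n=3k$.

\smallskip\noindent
\emph{Symmetric labels.} Suppose that all the vertices in layer $j$ have the value $u_j$, and let $\delta_j=u_j-u_{j+1}$. Let $\beta(\delta)=2\arcsin(1/(1+e^{-\delta}))$. This is the apex angle of a face whose two base radii are $e^\delta$ times its apex radius. Put $F(\delta)=\beta(\delta)-\beta(-\delta)$. By (A1) and (A4), $0<F'\le2$.

The band between layers $j$ and $j+1$ gives angle $\pi+F(\delta_j)$ to each inner vertex, and $\pi-F(\delta_j)$ to each outer vertex. The innermost face gives $\pi/3$ to each of its vertices. Define $\delta^*$ by $F(\delta^*)=2\pi/3$, and note that $\delta^*\ge\pi/3$. With the convention $\delta_k=\delta^*$, the excess in layer $j$ is
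\[
z_j=F(\delta_{j-1})-F(\delta_j)\qquad(1\le j\le k).
\]
Hence $u^*_j=-j\delta^*$.

\smallskip\noindent
\emph{A slowly decaying profile.} Let $\omega=\pi/(2k+1)$ and $x_j=\sin(\omega j)$, so that $x_0=0$ and $x_{k+1}=x_k$. For a vertex $v$ in layer $j$, write $x_v=x_j$. Adjacent interior vertices satisfy $x_a\ge x_v/2$.

For $0\le A\le k/2$, let $w(A)=u^*+Ax$. Since $A\omega\le\pi/4$, the differences $\delta_j=\delta^*-A(x_{j+1}-x_j)$ of this label lie in $[0,\delta^*]$. In particular $w(A)\le0$. Also $\delta_{j-1}-\delta_j=-A(2-2\cos\omega)x_j$, and therefore
\begin{equation}\label{eq:slow}
z_v(w(A))\ge-2\omega^2Ax_v .
\end{equation}

Let $c_1>0$ be an absolute lower bound on the shares of a face whose three values differ by at most $\delta^*+1$. Put $q=4\omega^2/c_1$, and take $k$ large enough that $q\le1/4$ and $qk\le1$.

\smallskip\noindent
\emph{One sweep.} We claim that if $u\ge w(A)$ before a sweep, then $u\ge w((1-2q)A)$ after it. Let $w'=w((1-q)A)$. Call $v$ \emph{final} if all its interior neighbors precede it in this sweep. We show by induction along the sweep that each non-final vertex $v$ ends with value at least $w'_v$.

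When $v$ is updated, its previously updated neighbors are non-final. So all its neighbors are at or above $w'$.

\smallskip\noindent
{\bf Case 1:} $v$ is not final. Some interior neighbor $a$ has not been updated, and has value at least $w'_a+qAx_a$. Note that $qAx_a\le1$. By (A1), (\ref{eq:deriv}) and (\ref{eq:slow}),
\[
\zeta(w'_v)\ge-2\omega^2Ax_v+c_1qAx_a\ge0 .
\]
Hence $\bar y\ge w'_v$, and the new value is at least $\min\{y,\bar y\}\ge w'_v$.

\smallskip\noindent
{\bf Case 2:} $v$ is final. Similarly, $\zeta(w'_v-qAx_v)\ge-2\omega^2Ax_v+c_1qAx_v\ge0$. So the new value is at least $u^*_v+(1-2q)Ax_v$.

\smallskip
This proves the claim. The standard start lies above $w(k/2)$, and $x_k\ge1/2$. So after $N$ sweeps the error is at least $\frac k4(1-2q)^N\ge\frac k4e^{-4qN}$. For this to be at most $\eps$ we need $N\ge\ln(k/(4\eps))/(4q)=\Omega(n^2\log(n/\eps))$.
\end{proof}

\subsection{Well-Graded Packings}

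\again{Theorem \ref{thm:graded}}{If $u^*$ is univalent and its adjacent radii have ratio at most $B$, then $O\big(\frac{Bm}\lambda(E_0+R\log(2+R/\eps))\big)$ days suffice.}
\begin{proof}
We improve the bound in Lemma~\ref{lem:barrier} for $\gamma\le1/(8Bm)$. Let $h=w^+-u^*$, and give edge $e$ the conductance $\bar c_e=\int_0^1c_e(u^*+th)\,dt$. Integrating the derivatives of $z$ gives
\[
\sum_a\bar c_{va}(h_v-h_a)=\gamma d_v\qquad\text{for every interior } v .
\]
So $h$ is the voltage when the boundary is grounded and a current $\gamma d_v$ enters at each $v$. An electrical flow is acyclic, so no edge carries more than the total current $\gamma m$.

The inradius of a face is at least $1/\sqrt3$ times its smallest radius. Hence every share at $u^*$ is at least $1/(4B)$. Suppose that the largest difference of $h$ on a face is $g>0$, and that it is attained on edge $e$. By Fact~\ref{fact}, the current in $e$ is at least
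\[
\frac g{4B}\int_0^1e^{-tg}\,dt=\frac{1-e^{-g}}{4B}.
\]
As $\gamma m\le1/(8B)$, we get $e^{-g}\ge1/2$. By Fact~\ref{fact} again, every $\bar c_e$ is at least $1/(8B)$.

By Rayleigh monotonicity, the resistance from any vertex $v$ to the boundary is at most $8BR$. By reciprocity, a unit current entering anywhere produces at most this voltage at $v$. So $\|h\|_\infty\le8BRm\gamma$. The same holds for $w^-$.

Since $R\ge1/m$, the bound in Lemma~\ref{lem:potential} is now at most $9BRm\gamma$. Taking $\gamma=1/(9Bm)$ brings the error down to $R$ in $72BmE_0/\lambda$ days. After that, taking $\gamma=\Delta/(18BRm)$ halves an error bound $\Delta\le R$ in $144BRm/\lambda$ days.
\end{proof}

\subsection{Extensions}

\subsubsection{Hyperbolic Packings}

\again{Theorem \ref{thm:hyp}}{Theorem~\ref{thm:main} holds for maximal packings and for closed surfaces of genus at least two. From $u_v=-1$, Thurston's rule reaches error $\eps\le1/2$ in $O(nm\log(m/\eps))$ sweeps.}
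\begin{proof}
We verify (A1)--(A5), check that the earlier arguments respect the constraint $u\le0$, and bound $E_0$.

\smallskip\noindent
\emph{Local properties.} For a face $\{v,a,b\}$, let $\ell_{va}=r_v+r_a$ and $s=r_v+r_a+r_b$. Let $T$ be the hyperbolic tangent of the inradius. The standard half-angle formulas are
\[
\tan\frac{\alpha_v}2=\frac T{\sinh r_v},\qquad
T^2=\frac{\sinh r_v\sinh r_a\sinh r_b}{\sinh s}=\frac{(1-e^{-2r_v})(1-e^{-2r_a})(1-e^{-2r_b})}{4(1-e^{-2s})}.
\]
We have $\partial/\partial u_v=\sinh r_v\,\partial/\partial r_v$ and $\sin\alpha_v=2T\sinh s/(\sinh\ell_{va}\sinh\ell_{vb})$. Hence
\[
\frac{\partial\alpha_v}{\partial u_a}=\frac T{\sinh\ell_{va}},\qquad
-\frac{\partial\alpha_v}{\partial u_v}=T\coth\ell_{va}+T\coth\ell_{vb}.
\]
These expressions extend continuously to horocycles. Since $\coth\ell\ge1/\sinh\ell$, they give (A1)--(A3).

Redefine the share of a face in an edge of length $\ell$ to be $T\coth\ell$. For the edge $va$,
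\begin{equation}\label{eq:T}
T^2\le\tfrac14(1-e^{-2r_v})(1-e^{-2r_a})\le\tfrac14(1-e^{-\ell})^2 .
\end{equation}
So a share is at most $(1+e^{-2\ell})/(2(1+e^{-\ell}))\le1/2$. This gives (A4), and with it the admissibility of the two rules.

\smallskip\noindent
\emph{Cuts.} Along $u^*+t\one_S$, the derivative of $Z_S$ is at most $-c(S)$, where $c(S)$ is now formed from the new shares. Moreover
\[
0\le\frac{\partial\ln T}{\partial u_a}=\frac{\sinh(s-r_a)}{2\sinh s}\le\frac{s-r_a}{2s},\qquad
\frac{\partial\ln\coth\ell_{va}}{\partial u_a}=-\frac{\sinh r_a}{\sinh\ell_{va}\cosh\ell_{va}} .
\]
Summed over any set of vertices of the face, the first expression lies in $[0,1]$. Summed over any set of ends of the edge, the second lies in $[-1,0]$. So along the path each share is at least $e^{-|t|}$ times its value at $u^*$. To obtain (A5) when $S$ has a cut edge, it remains to show that $c(S)\ge1/4$ at $u^*$.

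Choose $X$ and its fan as in Lemma~\ref{lem:cut}, working in the universal cover if the surface is closed.

\smallskip\noindent
{\bf Case 1:} $X$ has finite radius $r$. A face of the fan with angle $\alpha$ at $X$ has a share of at least $\tan(\alpha/2)\sinh r\coth2r\ge\frac\alpha4\cosh r$. As before, the total angle of the fan is at least the angle $\alpha_0$ formed by three tangent circles of radius $r$. Since $\sin(\alpha_0/2)=1/(2\cosh r)$, we have $\alpha_0\ge1/\cosh r$. So $c(S)\ge1/4$.

\smallskip\noindent
{\bf Case 2:} $X$ is a horocycle. Then so are $Y$ and $Y'$. A face of the fan has share $T$, and it cuts from $X$ an arc of length $\lim_{r\to\infty}\alpha\sinh r=2T$. In the upper half-plane, take $X$ to be the line at height 1. Then $Y$ and $Y'$ are circles of Euclidean diameter 1 with disjoint interiors, so their points of tangency with $X$ are at least 1 apart. So $c(S)\ge1/2$.

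\smallskip
The remaining possibility is that $S$ contains every vertex of a closed surface. Let $\mathcal A$ be the total area. Then $Z_S$ is a constant minus $\mathcal A$, and $\mathcal A(u^*)\ge4\pi$ by Gauss--Bonnet. A right triangle with legs $p$ and $p'$ has area $2\arctan(\tanh\frac p2\tanh\frac{p'}2)$. Cutting a face into six right triangles at its incenter shows that its area is at most $4T\sum_v\tanh(r_v/2)$. Along $u^*+t\one$, the derivative of this face's area is
\[
2T\sum_e\tanh(\ell_e/2)\ge2T\sum_v\tanh(r_v/2).
\]
So $d\mathcal A/dt\ge\mathcal A/2$. A shift by $\pm g$ therefore changes $\mathcal A$ by at least $4\pi(1-e^{-g/2})\ge2\pi(1-e^{-g})$, and (A5) holds here too.

\smallskip\noindent
\emph{The constraint $u\le0$.} Each label used in Lemma~\ref{lem:levels} lies below $u$ or below $u^*$, coordinate by coordinate. As $u_v\to0$ the angles at $v$ tend to 0, so $\theta_v\le d_v|u_v|$ by (A4). Hence the set defining $w^+$ in Lemma~\ref{lem:barrier} stays away from $u_v=0$ at interior vertices, and is compact. The same inequality gives $w_v^-<-\gamma$, so the upward shift in Lemma~\ref{lem:step} is legitimate. In the first half of that lemma we consider only $x<0$; if $y_0\ge0$, the conclusion is immediate. Thus the proof of Theorem~\ref{thm:main} applies.

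\smallskip\noindent
\emph{The initial error.} Suppose that $u_v\le u_a-g$. We have $1-e^{-2r}\le4\tanh(r/2)$ and $\tanh\ell_{va}\ge\tanh(r_a/2)$. So by (\ref{eq:T}) a share in $va$ is at most $2e^{-g/2}$. As in Corollary~\ref{cor:koebe}, the gaps between consecutive values of $u^*$ are at most $2\ln(16m)$.

In a maximal packing the largest value is 0. On a closed surface there are $m/3$ faces, each of area at most $6e^{\max u^*}$, so $\max u^*\ge-\ln m$. In both cases $E_0=O(n\log m)$, and the bound follows.
\end{proof}

\subsubsection{Beyond Univalence}

\again{Theorem \ref{thm:overlap}}{With two interior vertices and boundary radii in $[\Omega(1/H),H]$, reducing the error from $1$ to $1/2$ can take $\Omega(\sqrt H)$ same-side updates.}
\begin{proof}
Take the boundary cycle $b_1b_2b_3b_4$ and interior vertices $v$ and $v'$. The neighbors of $v$ are $b_1,b_2,v'$, and those of $v'$ are $v,b_2,b_3,b_4,b_1$.

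We specify the solution directly. Give $b_1,b_2,b_3$ radius $H$, and give $v'$ radius 1. Let $v$ be the circle inscribed in the gap between $b_1$, $b_2$ and $v'$. Then $\theta_v=2\pi$, and $r_v\to1$ as $H\to\infty$ by Descartes' circle formula. The two faces containing $vv'$ together give $v'$ the angle $\psi=2\arcsin(H/(H+1))$, and so does the face $v'b_2b_3$. Choose the radius of $b_4$ so that each of its two faces gives $v'$ the angle $\pi-\psi$. By the half-angle formula this radius is $\Theta(1/H)$. Now $\theta_{v'}=2\pi$ as well.

Let $S=\{v,v'\}$. By Fact~\ref{fact}, at all labels within distance 2 of $u^*$, each cut edge has conductance $O(H^{-1/2})$, while $c_{vv'}=\Omega(1)$. So for $0\le t\le1$, both excesses at $u^*+t\one_S$ are at least $-O(H^{-1/2})$. Lowering one of the two values by $O(H^{-1/2})$ then makes its excess nonnegative. Hence, if $u\ge u^*+t\one_S$ before a same-side update, then $u\ge u^*+(t-O(H^{-1/2}))\one_S$ after it. Starting from $u^*+\one_S$ proves the theorem.
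\end{proof}

\end{document}
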